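\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gup}{\mathbf{G}_{\uparrow}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\QInt}{\mathbf{QInt}}
\newcommand{\QLC}{\mathbf{QLC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FCh}{\mathcal{F}}
\newcommand{\xd}{\mathit{xd}}
\newcommand{\cd}{\mathit{cd}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Rt}{\mathit{Right}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\coNEXP}{\mathrm{coNEXPTIME}}

\title{Histograms and the decision problem for monadic fragments of\\
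G\"odel logics and other superintuitionistic predicate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Baaz, Ciabattoni and Ferm\"uller determined the decidability of the
monadic fragment of every first-order G\"odel logic except one, the logic
$\Gup$.  We show that this last fragment is $\Pi^0_1$-complete.  More
generally, we classify the fragments of all infinite-valued G\"odel logics by
signature and number of variables.  One variable, or one monadic letter
together with proposition letters, gives a decidable fragment, whatever the set
of truth values.  With two variables, a second monadic letter or a single binary
letter gives an undecidable one.  We also obtain a dichotomy for
superintuitionistic logics of arbitrary classes of Kripke frames: the monadic
and the two-variable fragments are decidable exactly for the logics of a single
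finite frame.  For Dummett's logic $\QLC$, two variables and one monadic letter
already give undecidability.  For the decidable fragments, we carry Shkatov's histograms of
types from finite frames to infinite ones, where a histogram becomes a relation
on truth values.
\end{abstract}

\section{Introduction}

Monadic letters are harmless in classical logic, but seldom anywhere else.
Kripke~\cite{Kri62} showed that they make modal predicate logic undecidable, and
Maslov, Mints and Orevkov~\cite{MMO65} did the same for intuitionistic predicate
logic $\QInt$.  Later work brought the number of variables down to
two~\cite{GS93,KKZ05}, also with a single monadic letter~\cite{RS19}, and reached
logics of classes of finite frames~\cite{Ryb25a}.  For superintuitionistic
logics, these proofs use frames with large antichains.  They do not apply to the
logics of linear frames, among which are the G\"odel logics.

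The G\"odel logic $\G_V$ has its truth values in a closed set $V\subseteq[0,1]$.
Baaz, Ciabattoni and Ferm\"uller~\cite{BCF07} proved that its monadic fragment is
decidable if $V$ is finite, and undecidable if some value less than $1$ has
infinitely many values below it.  Up to isomorphism, one set escapes both
conditions:
\[
  V_\uparrow:=\{1-1/n:n\geqslant1\}\cup\{1\}.
\]
Its logic $\Gup$ is the intersection of all finite-valued G\"odel logics.  They
proved a part of its monadic fragment decidable and left the whole fragment
open; we know of no later solution.  As for the number of variables, the
strongest result we know for linear frames is Rybakov's~\cite{Ryb25b}: the
two-variable fragment of the logic $\QLC$ of all linear frames is undecidable,
also with constant domains, given a binary letter and an unbounded supply of
monadic ones.  One-variable fragments are decidable for $\QLC$ and for many
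G\"odel logics, including the principal ones~\cite{CMRR17,CMRT22}.

Our decidability results and upper bounds draw on Shkatov's work on modal predicate logics of
a single finite frame~\cite{Shk26}, which sharpens~\cite{RS24}.  He describes a
model by its \emph{histogram}, which counts the elements of each type up to a
cap.  The type of an element says at which worlds it exists and at which it
satisfies each letter.  Monadic formulas can be evaluated on the histogram, and
every admissible histogram has a canonical model.  Neither fact needs the frame
to be finite.  In our language the cap is one, so a histogram for $s$ letters is
a relation on truth values.  Its arity is $s$ with constant domains, and $s+1$
with expanding domains, where existence supplies one more coordinate.  Over
chains, this arity turns out to govern decidability: a unary histogram is a
colouring of a linear order, whereas a binary one can store a computation.

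\paragraph{Main results.}  Definitions are in Section~\ref{sec:prelim}, and
Table~\ref{tab:summary} displays the main cases.

\begin{theorem}[G\"odel logics]\label{thm:goedel}
Let $V$ be an infinite G\"odel set.
\begin{itemize}
\item[(1)] The one-variable fragment of $\G_V$ is decidable.  So is the fragment
  with one monadic letter, any proposition letters and any number of variables.
\item[(2)] The positive two-variable fragment of $\G_V$ is undecidable, already
  with two monadic letters or with a single letter of arity at least two.
\item[(3)] The monadic and the two-variable fragments of $\Gup$ are
  $\Pi^0_1$-complete, and so are its fragments described in~\textup{(2)}.
\end{itemize}
\end{theorem}

Items (1) and (2) cover every choice of a finite signature and a number of
variables.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\Lg$ be the superintuitionistic predicate logic of a non-empty class $\C$
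of Kripke frames, with expanding or with constant domains.
\begin{itemize}
\item[(1)] If the cones of the frames in $\C$ have bounded finite size, then
  $\Lg$ is the logic of one finite frame, and its monadic and two-variable
  fragments are $\coNEXP$-complete.
\item[(2)] Otherwise, the positive monadic two-variable fragment of $\Lg$ is
  undecidable.
\item[(3)] If the frames in $\C$ contain arbitrarily long finite chains,
  then~\textup{(2)} holds with one monadic letter for expanding domains, and
  with two for constant domains.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:goedel}(1), two letters cannot be replaced with one in (3).
Item (1) is a direct consequence of~\cite{Shk26}; the point of the theorem is
that no other class of frames gives a decidable fragment.

\begin{table}[t]
\caption{Validity over chains.  In the second and third rows, any number of
variables from two upwards is allowed.  Entries for $\Sigma^0_1$ and $\Pi^0_1$
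are completeness results.}
\label{tab:summary}
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
Fragment & finite $V$ & $\Gup$ & $\G_{[0,1]}$ & any infinite $V$ & $\QLC$\\
\midrule
one variable & decidable & decidable & decidable & decidable &
  decidable~\cite{CMRT22}\\
one monadic letter & decidable & decidable & decidable & decidable &
  $\Sigma^0_1$\\
two or more monadic letters & decidable & $\Pi^0_1$ & $\Sigma^0_1$ &
  undecidable & $\Sigma^0_1$\\
two variables, one binary letter & decidable & $\Pi^0_1$ & $\Sigma^0_1$ &
  undecidable & $\Sigma^0_1$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Contributions.}  The proofs have three ingredients.
\begin{itemize}
\item \emph{Histograms over infinite chains.}  Formulas with one letter or one
  variable become classical statements about a coloured linear order
  (Section~\ref{sec:hist}).  Over finite frames, the results of~\cite{Shk26}
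  give the $\Pi^0_1$ upper bound, which we also use to obtain
  $\Pi^0_1$-hardness.
\item \emph{Computations in histograms.}  We store a computation in a finite
  histogram over any sufficiently large cone, and then compress the histogram to
  a binary one (Section~\ref{sec:undec}).  Reading $P(x)\lr P(y)$ as an
  equivalence relation is the idea of~\cite{BCF07}, and two-variable grids built
  from equivalence relations appear in~\cite{KO12}.  Recursive inseparability is
  used for similar ends in~\cite{Ryb25a}.
\item \emph{All sets of truth values at once.}  We decide the classical
  statements over the closed subsets of an arbitrary G\"odel set
  (Section~\ref{sec:dec}).  The argument joins the method of L\"auchli and
  Leonard~\cite{LL66} with Kruskal's theorem.  Well-quasi-orders were earlier
  used to count G\"odel logics in~\cite{BGP08}.
\end{itemize}
Section~\ref{sec:prelim} fixes notation and lists the results we use, and
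Section~\ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and semantics}

Formulas are built from atoms and $\bot$ using $\wedge$, $\vee$, $\to$, $\forall$
and $\exists$.  There are no function symbols, constants or equality.  A formula
is \emph{positive} if it does not contain $\bot$, and \emph{monadic} if all its
letters are monadic or nullary.  Nullary letters are called \emph{proposition
letters}.  We regard logics as sets of sentences.

A \emph{frame} is a non-empty partial order $\langle W,\leqslant\rangle$.  The
\emph{cone} of $w$ is $w\up:=\{v:w\leqslant v\}$.  A \emph{model with expanding
domains}, or $\xd$-model, assigns to each world $w$ a classical structure with a
non-empty domain $D_w$, so that domains and relations can only grow along
$\leqslant$.  It is a $\cd$-model if $w\leqslant v$ implies $D_w=D_v$.  Truth is
defined by the usual intuitionistic clauses: $\wedge$, $\vee$ and $\exists$ are
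evaluated at the current world, and $\to$ and $\forall$ throughout its cone.  The
\emph{truth set} of a sentence with parameters is the set of worlds at which the
parameters exist and the sentence is true; it is upward closed.

For $d\in\{\xd,\cd\}$, we write $\Lg^d\C$ for the set of sentences true at all
worlds of all $d$-models over frames in $\C$.  Thus, $\QInt$ is $\Lg^{\xd}$ of
all frames and $\QLC$ is $\Lg^{\xd}$ of all chains; both are recursively
enumerable.  The class of finite chains is denoted by $\FCh$.

\begin{lemma}\label{lem:frames}
\textup{(1)} $\Lg^d\C$ is the logic of the cones of the frames in $\C$.
\textup{(2)} If the frames in $\C$ contain arbitrarily long finite chains, then
$\Lg^d\C\subseteq\Lg^d\FCh$.
\end{lemma}

\begin{proof}
(1): Truth at $w$ depends only on $w\up$.  A model on $w\up$ extends to the whole
frame: give the other worlds the domain $D_w$ and make all atoms false there.

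(2): Given $w_1<\dots<w_N$, let $f(w)$ be the least $i<N$ with $w\leqslant w_i$,
and $N$ if there is none.  Then $f$ is monotone, $f(w_i)=i$, and $w\leqslant w_j$
whenever $f(w)<j$.  So $f$ is a p-morphism onto the $N$-element chain.  Placing at
$w$ the structure that a model over this chain has at $f(w)$ preserves truth.
\end{proof}

A \emph{G\"odel set} is a closed subset $V$ of $[0,1]$ containing $0$ and $1$.  A
\emph{$V$-interpretation} has a non-empty domain and assigns values in $V$ to
atoms with parameters.  The symbols $\bot,\wedge,\vee,\forall,\exists$ are
evaluated as $0,\min,\max,\inf,\sup$, and $a\to b$ is $1$ if $a\leqslant b$ and
$b$ otherwise.  The logic $\G_V$ consists of the sentences with value $1$ in all
$V$-interpretations.  Clearly, $\G_V\subseteq\G_K$ for G\"odel sets
$K\subseteq V$.  The next lemma is well known~\cite{BPZ07}.

\begin{lemma}\label{lem:sandwich}
If $V$ is infinite, then $\QInt\subseteq\G_V\subseteq\Lg^{\cd}\FCh$.  Moreover,
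$\Gup=\Lg^{\cd}\FCh$.
\end{lemma}

\begin{proof}
The first inclusion holds as $V$ is a complete Heyting algebra.  Taking truth
sets as values identifies $\cd$-models over the $N$-element chain with
interpretations in a G\"odel set of size $N+1$, and $V$ contains such a set for
every $N$.  Lastly, let $\vp$ have value $u<1$ in a $V_\uparrow$-interpretation.
The map that fixes the values up to $u$ and sends the others to $1$ commutes with
the connectives and suprema.  It commutes with infima because $V_\uparrow$ is
well ordered.  Hence $\vp$ is refuted in a finite G\"odel set.
\end{proof}

\subsection{Finite frames and linear orders}

\begin{proposition}[{\cite[Theorem~1.1 and Table~1]{Shk26}}]\label{prop:shk}
Validity of modal formulas on a finite Kripke frame, with expanding or with
locally constant domains, is in $\coNEXP$ for monadic formulas and for
two-variable formulas, also when the frame is part of the input.
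\end{proposition}

\begin{proposition}[\cite{BPZ07}]\label{prop:bpz}
If $V$ is an uncountable G\"odel set and $q$ is the least point of its perfect
kernel, then $\G_V=\G_{V\cup[q,1]}$.
\end{proposition}

A \emph{coloured order} is a linear order, possibly empty, with one monadic
predicate; so each point has one of two colours.  We write $L\equiv_k L'$ if $L$
and $L'$ satisfy the same classical sentences of quantifier rank at most $k$, and
call the finitely many equivalence classes \emph{$k$-classes}.  Each $k$-class is
given by a sentence.  We put $L\cdot\omega:=L+L+\cdots$ and
$L\cdot\omega^*:=\cdots+L+L$.

\begin{proposition}[\cite{LL66,She75,BG85}]\label{prop:comp}
\mbox{}
\begin{itemize}
\item[(1)] Replacing the summands of an ordered sum with $\equiv_k$-equivalent
  ones preserves its $k$-class.  The $k$-classes of $L+L'$, $L\cdot\omega$ and
  $L\cdot\omega^*$ are computable from $k$ and the $k$-classes of $L$ and $L'$.
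\item[(2)] It is decidable whether a classical sentence is true in some colouring
  of $\langle\mathbb{R},<\rangle$.
\end{itemize}
\end{proposition}

\section{Histograms}\label{sec:hist}

\subsection{Evaluating formulas on histograms}

Fix a G\"odel set $K$ and monadic letters $P_1,\dots,P_s$.  The \emph{type} of an
element $a$ of a $K$-interpretation is the tuple $\mathsf{t}(a)\in K^s$ of the
values of $P_1(a),\dots,P_s(a)$.  The \emph{histogram} is the set $H\subseteq K^s$
of the types of all elements.  Conversely, every non-empty $H\subseteq K^s$,
together with values for the proposition letters, has a \emph{canonical
interpretation}: its domain is $H$, and $P_i(\bar t)$ has value $t_i$.  The
following is the many-valued form of Shkatov's ``one element per type''
proposition.

\begin{lemma}[Evaluation]\label{lem:eval}
A monadic formula has the same value at elements $a_1,\dots,a_r$ of an
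interpretation as at $\mathsf{t}(a_1),\dots,\mathsf{t}(a_r)$ in the canonical
interpretation of its histogram, with the same values for proposition letters.
\end{lemma}

\begin{proof}
Induction on the formula.  Since $\mathsf{t}$ maps the domain onto $H$, a
quantifier takes the infimum or supremum of the same set on both sides.
\end{proof}

\begin{lemma}[Classical description]\label{lem:alpha}
Let $\vp$ be a sentence that has one variable, or is monadic with one monadic
letter.  One can compute a classical sentence $\alpha_\vp$ such that, for every
G\"odel set $K$,
\[
  \vp\notin\G_K\iff\alpha_\vp\text{ is true in some colouring of }
  \langle K,<\rangle .
\]
\end{lemma}

\begin{proof}
The truth functions of the connectives are first-order definable in
$\langle K,<\rangle$.  As $K$ is closed, infima and suprema in $K$ agree with
those in $\mathbb{R}$.

\emph{One letter.}  The histogram is a set $H\subseteq K$, that is, a colouring.
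For each subformula $\psi(x_1,\dots,x_r)$, we construct by recursion a classical
formula $\psi^\sharp(t_1,\dots,t_r,\bar c,z)$.  It says that $\psi$ has value $z$
at $t_1,\dots,t_r$ in the canonical interpretation of $H$ in which the
proposition letters have values $\bar c$.  For $\forall x\,\psi$, it says that
$z$ is the infimum of the $z'$ satisfying
$\exists t\,(H(t)\wedge\psi^\sharp(\dots,t,\dots,\bar c,z'))$; the case of
$\exists$ is dual.  Let $\alpha_\vp$ say that $H$ is non-empty and that
$\vp^\sharp(\bar c,z)$ holds for some $\bar c$ and some $z$ other than the
greatest point.  Lemma~\ref{lem:eval} gives the claim.

\emph{One variable.}  We may treat each atom $P(x,\dots,x)$ as monadic; let there
be $s$ of them.  Let $\theta_1,\dots,\theta_m$ list the proposition letters and
the quantified subformulas of $\vp$, all of which are sentences.  For
$\bar t\in K^s$ and $\bar c\in K^m$, let $\psi[\bar t,\bar c]$ be the value of a
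subformula $\psi$ when the monadic atoms have values $\bar t$ and each $\theta_j$
is read as an atom with value $c_j$.  Let $H(\bar c)$ consist of those $\bar t$
for which
\[
  c_j\leqslant\psi[\bar t,\bar c]\ \text{ whenever }\theta_j=\forall x\,\psi,
  \qquad
  \psi[\bar t,\bar c]\leqslant c_j\ \text{ whenever }\theta_j=\exists x\,\psi .
\]
Call $\bar c$ \emph{coherent} if $H(\bar c)$ is non-empty and each of these $c_j$
is the infimum, respectively supremum, of $\psi[\bar t,\bar c]$ over
$\bar t\in H(\bar c)$.

If $\bar c$ lists the values of the $\theta_j$ in an interpretation, then its
histogram is contained in $H(\bar c)$, and the required infima and suprema are
obtained already on this histogram.  So $\bar c$ is coherent.  Conversely, let
$\bar c$ be coherent, and take the canonical interpretation of $H(\bar c)$ with
the values of proposition letters given by $\bar c$.  By induction, every
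subformula $\psi$ has value $\psi[\bar t,\bar c]$ at $\bar t$.  Thus,
$\vp\notin\G_K$ if and only if some coherent $\bar c$ gives $\vp$ a value less
than $1$.  This is a first-order statement about $\langle K,<\rangle$, which we
take as $\alpha_\vp$.
\end{proof}

\subsection{Finite frames}

\begin{proposition}\label{prop:finite}
Let $d\in\{\xd,\cd\}$, and consider the monadic and the two-variable fragments of
$\Lg^d\C$.
\begin{itemize}
\item[(1)] If $\C$ is non-empty and its cones have bounded finite size, then
  $\Lg^d\C$ is the logic of one finite frame, and both fragments are
  $\coNEXP$-complete.
\item[(2)] If $\C$ is a recursively enumerable class of finite frames, then both
  fragments are in $\Pi^0_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Prefix $\square$ to every atom, implication and universally quantified
subformula.  This is the G\"odel--Tarski translation.  It reduces intuitionistic
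validity on a frame to modal validity on the same frame, for either kind of
domains, and it changes neither letters nor variables.  So
Proposition~\ref{prop:shk} applies to intuitionistic validity.

(1): There are finitely many cones up to isomorphism.  By
Lemma~\ref{lem:frames}(1), $\Lg^d\C$ is the logic of their disjoint union, which
gives the upper bound.  As $\Lg^d\C$ lies between $\QInt$ and classical logic,
the double-negation translation reduces classical validity to it.  Classical
validity is $\coNEXP$-hard for monadic two-variable sentences~\cite{PH23}.

(2): To enumerate the non-valid sentences, run through the frames in $\C$ and
decide validity on each.
\end{proof}

For the monadic fragment of $\Gup$, item (2) can also be read off
Lemmas~\ref{lem:sandwich} and~\ref{lem:eval}: one searches through the finitely
many histograms over each finite G\"odel set.

\section{Undecidable fragments}\label{sec:undec}

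Throughout this section, $M$ is a deterministic Turing machine started on the
empty tape.  It may accept, reject or run forever.  We shall construct sentences
that belong to $\QInt$ if $M$ rejects, and have finite countermodels if $M$
accepts.  The following standard argument (see~\cite{Smu61}) then applies.

\begin{lemma}[Separation]\label{lem:sep}
Let $M\mapsto\theta_M$ be computable, and let $\Theta$ be a set of sentences such
that $\theta_M\in\Theta$ if $M$ rejects and $\theta_M\notin\Theta$ if $M$
accepts.  Then $\Theta$ is undecidable.  If $\Theta$ is in $\Sigma^0_1$ or in
$\Pi^0_1$, then it is complete for that class.
\end{lemma}

\begin{proof}
Let $\Theta$ and $A\subseteq\N$ be recursively enumerable.  By the recursion
theorem, we can compute from $n$ a machine $M_n$ that enumerates $A$ and $\Theta$
in parallel, rejects if it first finds $n\in A$, and accepts if it first finds
$\theta_{M_n}\in\Theta$.  By the hypothesis, $M_n$ cannot accept.  If $n\in A$,
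then $M_n$ rejects, so $\theta_{M_n}\in\Theta$.  If $n\notin A$, then
$\theta_{M_n}\notin\Theta$, since otherwise $M_n$ would accept.  So $\Theta$ is
$\Sigma^0_1$-hard, and in particular undecidable.  For $\Theta$ in $\Pi^0_1$,
argue with its complement, exchanging acceptance and rejection.
\end{proof}

\subsection{Two variables}

A \emph{tile system} consists of a finite set $\Delta$, relations
$\Hor,\Ver\subseteq\Delta^2$ and a tile $\delta_0\in\Delta$.  A \emph{tiling} is a
map $\tau\colon\N^2\to\Delta$ with $\tau(0,0)=\delta_0$ such that, for all $i,j$,
\[
  \langle\tau(i,j),\tau(i+1,j)\rangle\in\Hor,\qquad
  \langle\tau(i,j),\tau(i,j+1)\rangle\in\Ver .
\]

\begin{lemma}\label{lem:tiles}
From $M$ one can compute a tile system that has no tiling if $M$ rejects and, if
$M$ accepts, has a tiling $\tau$ with $\tau(i,j)=\tau(\min(i,n),\min(j,n))$ for
some $n\geqslant1$ and all $i,j$.
\end{lemma}

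\begin{proof}
Write the configuration at time $j$ as a sequence $c_j(0),c_j(1),\dots$ over a
finite alphabet, the scanned cell carrying the state.  We may assume that the
marker $\#$ occupies cell $0$ and no other, that $c_0=\#,s,b,b,\dots$ with $b$ the
blank, and that halting configurations repeat forever.  There is a map $f$,
computable from $M$, with $c_{j+1}(i+1)=f(c_j(i),c_j(i+1),c_j(i+2))$.

A tile is a tuple $\langle a_1,a_2,a_3,e\rangle$ of three symbols, none carrying
the rejecting state, and a bit.  Let $\delta_0:=\langle\#,s,b,1\rangle$.  Such a
tile is related to $\langle a'_1,a'_2,a'_3,e'\rangle$
\begin{itemize}
\item by $\Hor$ if $a'_1=a_2$, $a'_2=a_3$, $e'=e$, and $e=1$ implies $a'_3=b$;
\item by $\Ver$ if $a'_2=f(a_1,a_2,a_3)$, $e'=0$, and $a_1=\#$ implies $a'_1=\#$.
\end{itemize}
By induction on $j$, in any tiling $\tau(i,j)$ has the symbols
$c_j(i),c_j(i+1),c_j(i+2)$, and its bit is $1$ exactly if $j=0$.  So there is no
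tiling if $M$ rejects.  If $M$ accepts, this assignment is a tiling, and any
$n\geqslant2$ exceeding the time and space used by $M$ will do.
\end{proof}

Let $p$ be a sentence, and let $X,X',Y,Y'$ and $Z_\delta$, for $\delta\in\Delta$,
be formulas in the variables $x,y$ whose only free variable is $x$.  We write
$X(y)$ for the result of exchanging $x$ and $y$ in $X$, and likewise for the
others.  Put
\begin{align*}
  T_\delta(x)&:=p\to Z_\delta(x),\\
  \Rt(x,y)&:=(X(y)\lr X'(x))\wedge(Y(y)\lr Y(x)),\\
  \Up(x,y)&:=(X(y)\lr X(x))\wedge(Y(y)\lr Y'(x)).
\end{align*}
Let $\vp_M$ be the implication with consequent $p$ whose antecedent is the
conjunction of the following sentences:
\begin{align}
  &\exists x\,T_{\delta_0}(x),\label{a:origin}\\
  &\forall x\,\bigl(p\vee\bigl(\exists y\,\Rt(x,y)\wedge\exists y\,\Up(x,y)\wedge
    \textstyle\bigvee_{\delta}T_\delta(x)\bigr)\bigr),\label{a:serial}\\
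  &\forall x\forall y\,\bigl((X(x)\lr X(y))\to p\vee(X'(x)\lr X'(y))\bigr),
    \label{a:X}\\
  &\forall x\forall y\,\bigl((Y(x)\lr Y(y))\to p\vee(Y'(x)\lr Y'(y))\bigr),
    \label{a:Y}\\
  &\forall x\forall y\,\bigl(\Rt(x,y)\wedge T_\delta(x)\wedge T_\varepsilon(y)\to
    p\bigr)\quad\text{for }\langle\delta,\varepsilon\rangle\notin\Hor,
    \label{a:hor}\\
  &\forall x\forall y\,\bigl(\Up(x,y)\wedge T_\delta(x)\wedge T_\varepsilon(y)\to
    p\bigr)\quad\text{for }\langle\delta,\varepsilon\rangle\notin\Ver.
    \label{a:ver}
\end{align}

\begin{lemma}\label{lem:reject}
If $M$ rejects, then $\vp_M\in\QInt$, for every choice of $p,X,X',Y,Y',Z_\delta$.
\end{lemma}

\begin{proof}
Otherwise, some model has a world $w$ at which
\eqref{a:origin}--\eqref{a:ver} are true and $p$ is not.  We argue at $w$ only.
For sentences $A,B$ with parameters in $D_w$, write $A\approx B$ if $A\lr B$ is
true at $w$.  This says that $A$ and $B$ have the same truth set within $w\up$,
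so $\approx$ is an equivalence relation.

Using \eqref{a:origin} and \eqref{a:serial}, choose $a_{i,j}\in D_w$ such that
$T_{\delta_0}(a_{0,0})$, $\Rt(a_{i,0},a_{i+1,0})$ and $\Up(a_{i,j},a_{i,j+1})$
are true for all $i,j$.  We show by induction on $j$ that
$\Rt(a_{i,j},a_{i+1,j})$ is true.  Assume this for $j$.  Then
\begin{gather*}
  X(a_{i+1,j+1})\approx X(a_{i+1,j})\approx X'(a_{i,j})\approx X'(a_{i,j+1}),\\
  Y(a_{i+1,j+1})\approx Y'(a_{i+1,j})\approx Y'(a_{i,j})\approx Y(a_{i,j+1}).
\end{gather*}
The last step of the first line is \eqref{a:X} applied to
$X(a_{i,j})\approx X(a_{i,j+1})$.  The middle step of the second is \eqref{a:Y}
applied to $Y(a_{i+1,j})\approx Y(a_{i,j})$.  This proves the claim for $j+1$.

By \eqref{a:serial}, we can choose $\tau(i,j)$ with $T_{\tau(i,j)}(a_{i,j})$
true, taking $\tau(0,0)=\delta_0$.  By \eqref{a:hor} and \eqref{a:ver}, $\tau$ is
a tiling, contrary to Lemma~\ref{lem:tiles}.
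\end{proof}

Suppose now that $M$ accepts.  Take $\tau$ and $n$ from Lemma~\ref{lem:tiles}, and
put $i^+:=\min(i+1,n)$.  List $X,X',Y,Y'$ and the $Z_\delta$ as $A_1,\dots,A_k$.
For $g=\langle i,j\rangle\in\{0,\dots,n\}^2$, define
$u_1(g),\dots,u_4(g)$ to be $i,i^+,j,j^+$.  If $A_l$ is $Z_\delta$, let $u_l(g)$
be $n$ if $\tau(g)=\delta$, and $0$ otherwise.

\begin{lemma}\label{lem:accept}
Let $r$ be a world of a model with $D_r=\{0,\dots,n\}^2$, and let
$U_0\subsetneq\dots\subsetneq U_n=r\up\setminus\{r\}$.  Suppose that, within
$r\up$, the truth set of $p$ is $U_n$ and that of $A_l(g)$ is $U_{u_l(g)}$, for
all $l$ and all $g\in D_r$.  Then $\vp_M$ is not true at $r$.
\end{lemma}

\begin{proof}
Strictly above $r$, the sentence $p$ is true, and hence so are the matrices of
\eqref{a:serial}--\eqref{a:ver}, for any parameters.  At $r$, the sentence
$A_l(g)\lr A_{l'}(g')$ is true exactly if $u_l(g)=u_{l'}(g')$.  Hence, at $r$,
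$\Rt$ relates $\langle i,j\rangle$ just to $\langle i^+,j\rangle$, and $\Up$
relates it just to $\langle i,j^+\rangle$.  Also, $T_\delta(g)$ is true at $r$
exactly if $\tau(g)=\delta$.  Since $\tau(i^+,j)=\tau(i+1,j)$ and
$\tau(i,j^+)=\tau(i,j+1)$, all of \eqref{a:origin}--\eqref{a:ver} are true at
$r$, while $p$ is not.
\end{proof}

\begin{proposition}\label{prop:cones}
Let $p,A_1,\dots,A_k$ be distinct letters.  If $M$ accepts, then $\vp_M$ is
refuted in a $\cd$-model over every frame having a cone with more than $n$ worlds.
\end{proposition}

\begin{proof}
Choose distinct $v_1,\dots,v_n>r$, listed so that $v_j<v_i$ implies $j>i$.  Put
$U_i:=v_1\up\cup\dots\cup v_i\up$ for $0\leqslant i<n$, and
$U_n:=r\up\setminus\{r\}$.  These sets are upward closed and increasing, and
$v_i\in U_i\setminus U_{i-1}$.  Take the constant domain $\{0,\dots,n\}^2$ and
interpret the letters as Lemma~\ref{lem:accept} requires.
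\end{proof}

\subsection{Binary histograms}

The model just constructed has a $k$-ary histogram.  Over a chain, a binary one
can hold the same information.  We spread the $k$ coordinates of an element over
$k$ auxiliary elements with consecutive values of a letter $P$, and store each
coordinate in the existence set of its auxiliary element.

\begin{proposition}\label{prop:chains}
From $M$ one can compute positive two-variable sentences $\psi_M$, $\chi_M$ and
$\xi_M$ whose only letters are, respectively, one monadic letter, two monadic
letters, and one letter of any prescribed arity greater than one, such that
\begin{itemize}
\item[(1)] if $M$ rejects, all three belong to $\QInt$;
\item[(2)] if $M$ accepts, then $\psi_M\notin\Lg^{\xd}\FCh$ and
  $\chi_M,\xi_M\notin\Lg^{\cd}\FCh$.
\end{itemize}
\end{proposition}

\begin{proof}
Define
\[
  S_0(x):=P(x),\qquad
  S_{l+1}(x):=\forall y\,\bigl((P(y)\to S_l(x))\vee P(y)\bigr),
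\]
and let $\psi_M$ be $\vp_M$ with
\[
  p:=\exists x\,P(x),\qquad
  A_l(x):=\exists y\,(P(y)\lr S_l(x))\quad(1\leqslant l\leqslant k).
\]
If $M$ rejects, Lemma~\ref{lem:reject} applies.

Let $M$ accept.  Identify $\{0,\dots,n\}^2$ with $\{0,\dots,m-1\}$, where
$m=(n+1)^2$, and put $B:=m(k+1)$ and $N:=B+n+1$.  Take the chain with $N$ worlds,
numbered $1,\dots,N$ from the top, so that world $N$ is the root.  A sentence has
\emph{value} $v$ if its truth set is $\{1,\dots,v\}$.  An element has \emph{type}
$\langle e,\pi\rangle$, where $\pi\leqslant e$, if it exists exactly at the
worlds $1,\dots,e$ and satisfies $P$ exactly at $1,\dots,\pi$.  Our model has one
element of each of the following types, for $g<m$ and $1\leqslant l\leqslant k$,
and no others:
\[
  \langle N,\ g(k+1)\rangle,\qquad
  \langle B+u_l(g),\ g(k+1)+l\rangle,\qquad
  \langle N-1,\ N-1\rangle .
\]
Only the elements of the first kind exist at the root; we identify them with the
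numbers $g$.  Every $\pi<B$ belongs to exactly one element, and this element has
$e\geqslant B$.  By the last type, $p$ has value $N-1$.

We claim that $S_l(g)$ has value $g(k+1)+l$, for $l\leqslant k$.  This is clear
for $l=0$.  Let $l<k$, and let $S_l(g)$ have value $v=g(k+1)+l$.  At the worlds
$1,\dots,v+1$, an element $b$ with $\pi\leqslant v$ satisfies $P(b)\to S_l(g)$
wherever it exists, and an element with $\pi>v$ satisfies $P(b)$.  So
$S_{l+1}(g)$ is true there.  The element with $\pi=v+1$ exists at world $v+2$,
because $v+2\leqslant B$, and satisfies neither disjunct there.  So $S_{l+1}(g)$
has value $v+1$, as claimed.

Now let $1\leqslant l\leqslant k$ and $v=g(k+1)+l$.  For $b$ of type
$\langle e,\pi\rangle$, the sentence $P(b)\lr S_l(g)$ is true at a world
$j\leqslant e$ exactly if $\pi=v$ or $j\leqslant\min(\pi,v)$.  The unique element
with $\pi=v$ has $e=B+u_l(g)>v$.  Hence $A_l(g)$ has value $B+u_l(g)$.  By
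Lemma~\ref{lem:accept} with $U_i:=\{1,\dots,B+i\}$, the sentence $\psi_M$ is
refuted at the root.

For constant domains, let $E$ be a second monadic letter, and let $\psi_M^E$
result from $\psi_M$ by relativising all quantifiers to $E$.  Put
$\chi_M:=\exists x\,E(x)\to\psi_M^E$.  In the cone of a world satisfying
$\exists x\,E(x)$, restricting each domain to $E$ gives an $\xd$-model, and
$\psi_M$ is true in it exactly where $\psi_M^E$ is true in the original model.
So $\psi_M\in\QInt$ implies $\chi_M\in\QInt$.  If $M$ accepts, let all elements
of the model above exist everywhere, keep the truth sets of $P$, and let $E(b)$
be true where $b$ formerly existed.  This $\cd$-model refutes $\chi_M$.

Lastly, let $R$ have the prescribed arity.  Obtain $\xi_M$ from $\chi_M$ by
substituting $R(x,\dots,x)$ for $P(x)$ and $\exists y\,R(x,y,\dots,y)$ for
$E(x)$.  Item (1) holds as $\QInt$ is closed under substitution.  For (2), give
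$R(a,b,\dots,b)$ the truth set of $P(a)$ if $a=b$, and that of $E(a)$ otherwise.
Since the former set is contained in the latter, and there are at least two
elements, the substituted formulas define $P$ and $E$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Item (1) is Proposition~\ref{prop:finite}(1).  As $\QInt\subseteq\Lg$, item (2)
follows from Lemma~\ref{lem:reject}, Proposition~\ref{prop:cones} and
Lemma~\ref{lem:sep}.  Item (3) follows from Lemma~\ref{lem:frames}(2),
Proposition~\ref{prop:chains} and Lemma~\ref{lem:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goedel}\textup{(2)} and \textup{(3)}]
By Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:chains},
Lemma~\ref{lem:sep} applies to every fragment of $\G_V$ whose language contains
all the $\chi_M$, or all the $\xi_M$.  This gives (2).  Since
$\Gup=\Lg^{\cd}\FCh$, the fragments in (3) are in $\Pi^0_1$ by
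Proposition~\ref{prop:finite}(2), and so they are $\Pi^0_1$-complete by
Lemma~\ref{lem:sep}.
\end{proof}

The entries $\Sigma^0_1$ in Table~\ref{tab:summary} are obtained in the same way,
since $\QLC$ and $\G_{[0,1]}$ are recursively enumerable~\cite{BPZ07}.

The dichotomy also has an axiomatic form.  For a consistent propositional
superintuitionistic logic $\Lambda$, let $\mathbf{Q}\Lambda$ be its least
predicate extension, and let $\mathit{CD}$ be the constant domain axiom
$\forall x\,(P(x)\vee q)\to\forall x\,P(x)\vee q$.  Recall that $\Lambda$ is
\emph{tabular} if it is the logic of a finite frame.

\begin{corollary}
The monadic fragment of $\mathbf{Q}\Lambda+\mathit{CD}$ is decidable if and only
if $\Lambda$ is tabular, and the same holds for the two-variable fragment.  If
$\Lambda$ is not tabular, every logic between $\QInt$ and
$\mathbf{Q}\Lambda+\mathit{CD}$ has an undecidable monadic two-variable fragment.
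\end{corollary}

\begin{proof}
Let $\C$ be the class of frames validating $\Lambda$.  If $\Lambda$ is tabular,
the cones in $\C$ have bounded finite size, and
$\mathbf{Q}\Lambda+\mathit{CD}=\Lg^{\cd}\C$ by Shimura's completeness
theorem~\cite{Shi93}.  So Theorem~\ref{thm:dich}(1) applies.  Otherwise,
$\Lambda$ is contained in one of the three pretabular logics~\cite{Mak72}, each
of which has arbitrarily large finite rooted frames.  As
$\mathbf{Q}\Lambda+\mathit{CD}\subseteq\Lg^{\cd}\C$, we conclude by
Lemma~\ref{lem:reject}, Proposition~\ref{prop:cones} and Lemma~\ref{lem:sep}.
\end{proof}

\section{Decidable fragments of all G\"odel logics}\label{sec:dec}

By Lemma~\ref{lem:alpha}, it remains to decide whether $\alpha_\vp$ holds in a
colouring of $V$.  The order type of $V$ can be arbitrarily complicated.  However,
as $\G_V\subseteq\G_K$ for G\"odel sets $K\subseteq V$, we may equally ask for a
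colouring of such a subset.  This question depends on only finitely much
information about $V$.

\subsection{Terms for complete orders}

A non-empty linear order is \emph{complete} if all its non-empty subsets have
suprema and infima; it is then compact in its order topology.  An
\emph{embedding} is a strictly increasing map preserving these suprema and
infima.  Embeddings need not preserve colours.  They are closed under
composition, and the image of an embedding of a complete order into $[0,1]$ is
closed.

A \emph{jump} is a pair of consecutive points.  In a countable complete order,
any two points are separated by a jump, since a dense complete interval is
uncountable.  Cutting at a jump gives two clopen pieces, each a complete order.

\emph{Terms} are built from the constant $\varnothing$ by the operations $t+t'$
and $\langle t,c,t'\rangle$, where $c$ is a colour.  We also write $c$ for a point
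of that colour.  A term $t$ denotes a coloured order $[t]$, which is empty or
countable and complete:
\[
  [\varnothing]\text{ is empty},\qquad [t+t']:=[t]+[t'],\qquad
  [\langle t,c,t'\rangle]:=[t]\cdot\omega+c+[t']\cdot\omega^* .
\]
Let $\preceq$ be the homeomorphic embedding of terms, ignoring colours.  Thus,
$\varnothing\preceq\varnothing$, and $u\preceq t$ holds for a compound $t$ if
$u\preceq t'$ for an argument $t'$ of $t$, or if $u$ and $t$ have the same
operation and corresponding arguments are related by $\preceq$.  By Kruskal's
theorem~\cite{Kru60}, $\preceq$ is a well-quasi-order.

If $u\preceq t$, then $[u]$ embeds into $[t]$, by induction.  Indeed, the order
denoted by an argument of $t$ is empty or occurs in $[t]$ as a closed interval.
Embeddings of corresponding arguments can be combined summand by summand.  For the
second operation, a set meeting infinitely many summands on one side of $c$ is
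sent to such a set, so its limit $c$ is preserved.

To keep track of endpoints, we use \emph{framed terms}
$\langle c,t_0,t_1,t_2,c'\rangle$, denoting
\[
  c+[t_0]\cdot\omega^*+[t_1]+[t_2]\cdot\omega+c'.
\]
We compare them by $\preceq$ in the three middle components.  This is again a
well-quasi-order, and a smaller framed term embeds into a larger one with both
endpoints preserved.

\begin{lemma}[Replacement by terms]\label{lem:terms}
Let $L$ be a countable complete coloured order and $k\in\N$.
\begin{itemize}
\item[(1)] There is a term $t$ such that $[t]\equiv_kL$ and $[t]$ embeds into $L$.
\item[(2)] If $L$ has at least two points, there is a framed term with these
  properties for which the embedding preserves both endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
(1): As $L$ is countable and compact, its points have a greatest
Cantor--Bendixson rank, attained by finitely many points.  We use induction on
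this rank.  Cutting at jumps does not change the ranks of points, and terms for
the pieces can be added.  So we may assume that only one point $c$ has the
greatest rank.

Consider the part $L^-$ of $L$ to the left of $c$.  If it is empty, put
$t_0:=t':=\varnothing$.  If it has a greatest point, it is a complete order of
smaller rank; take $t_0$ for it by induction, and put $t':=\varnothing$.

Otherwise, cut $L^-$ at jumps as $L_0+L_1+\cdots$, where the $L_i$ are complete
orders of smaller rank.  Apply Ramsey's theorem to the $k$-classes of the sums
$L_i+\dots+L_{j-1}$, for $i<j$.  After merging consecutive pieces, we may assume
that $L_1\equiv_kL_2\equiv_k\cdots$.  By induction, choose a term $t_i$ for each
$L_i$.  As $\preceq$ is a well-quasi-order, there is $i\geqslant1$ such that
$t_i\preceq t_j$ for infinitely many $j$.  Put $t':=t_i$.  By
Proposition~\ref{prop:comp}(1), $[t_0]+[t']\cdot\omega\equiv_kL^-$.  Embed $[t_0]$
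into $L_0$ and the successive copies of $[t']$ into successive such $L_j$.  The
image is cofinal in $L^-$.

In all three cases, $[t_0]+[t']\cdot\omega+c$ is $\equiv_k$-equivalent to $L^-+c$
and embeds into it, with $c$ sent to $c$.  Treating the right side symmetrically
gives terms $t''$ and $t'_0$, and $t_0+\langle t',c,t''\rangle+t'_0$ is as
required.

(2): Cut $L$ at a jump.  Apply the one-sided argument above to the part of the
first piece to the right of its least point, and to the part of the second piece
to the left of its greatest point.  Terms for the complete orders arising there
are now supplied by (1).
\end{proof}

\subsection{The decision procedure}

\begin{proposition}\label{prop:classes}
Let $V_0\subseteq[0,1]$ be non-empty, countable and closed.  There is an
algorithm that, given $k$, lists the $k$-classes of the colourings of those
closed subsets of $V_0$ that contain $\min V_0$ and $\max V_0$.
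\end{proposition}

\begin{proof}
This is trivial if $V_0$ is a single point, so assume that it is not.  Say that a
framed term \emph{fits} if the order it denotes embeds into $V_0$ with both
endpoints preserved.  The classes to be listed are exactly those of the framed
terms that fit.  One inclusion is Lemma~\ref{lem:terms}(2), and the other holds
because the image of an embedding is closed.

The framed terms that do not fit form an upward closed set in a
well-quasi-order.  Hence there is a finite set $F$ such that a framed term fits if
and only if it lies above no member of $F$.  The set $F$ depends only on $V_0$,
and we build it into the algorithm.  Let $\Sigma$ be the set of subterms of
members of $F$.

Define the \emph{profile} of a term $t$ to be the pair consisting of the
$k$-class of $[t]$ and the set $\{u\in\Sigma:u\preceq t\}$.  There are finitely
many profiles.  By Proposition~\ref{prop:comp}(1) and the definition of
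$\preceq$, the profile of a compound term is computable from its operation and the
profiles of its arguments.  So we can compute all profiles of terms, by starting
with that of $\varnothing$ and applying the operations until nothing new appears.
The $k$-class of a framed term, and whether it fits, are computable from its two
colours and the profiles of its three middle components.  Running through all
these combinations gives the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goedel}\textup{(1)}]
Let $k$ be the quantifier rank of $\alpha_\vp$.  By Lemma~\ref{lem:alpha} and the
inclusions $\G_V\subseteq\G_K$, the following holds for any family of G\"odel
subsets of $V$ that contains $V$ itself: $\vp\notin\G_V$ if and only if
$\alpha_\vp$ is true in a colouring of some member of the family.

If $V$ is countable, take the family of all its G\"odel subsets.  The $k$-classes
of their colourings are listed by Proposition~\ref{prop:classes}, and we check
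whether $\alpha_\vp$ holds in one of them.

If $V$ is uncountable, let $q<1$ be the least point of its perfect kernel.  Then
$V_0:=V\cap[0,q]$ is countable and closed.  By Proposition~\ref{prop:bpz}, we may
assume that $V=V_0\cup(q,1]$.  Take the family of sets $K_0\cup(q,1]$, where
$K_0\subseteq V_0$ is closed and contains $0$ and $q$.  The $k$-classes of
colourings of the sets $K_0$ are listed by Proposition~\ref{prop:classes}.  Those
of $(q,1]$ are computable by Proposition~\ref{prop:comp}(2), on relativising
sentences to an interval $(-\infty,z]$ of $\mathbb{R}$.  By
Proposition~\ref{prop:comp}(1), we can compute the classes of the sums and check
whether $\alpha_\vp$ holds in one of them.
\end{proof}

\section{Conclusion}\label{sec:concl}

The monadic fragment of a G\"odel logic is decidable exactly when the set of
truth values is finite, with no exception for $\Gup$.  Likewise, among the
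superintuitionistic logics of classes of frames, the single finite frame
of~\cite{RS24,Shk26} is the only source of decidable monadic or two-variable
fragments.  Over chains, histograms locate the boundary more precisely.  Unary
histograms give decidability for every set of truth values.  Binary ones give
undecidability with two variables, whether the second coordinate comes from a
letter or from expanding domains.

\paragraph{Open problems.}  The algorithm of Section~\ref{sec:dec} exists for each
$V$, but we give no method for finding its finite set $F$, and no complexity
bound.  We have not determined the degrees of the undecidable fragments for
G\"odel logics other than $\Gup$ and the recursively enumerable ones.  For classes
of frames of bounded height, we have not determined the least number of letters
needed in Theorem~\ref{thm:dich}(2).  Lastly, for tabular $\Lambda$, the logic
$\mathbf{Q}\Lambda$ without $\mathit{CD}$ need not be Kripke complete, and our
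results do not say whether its monadic fragment is decidable.

\end{document}
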